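\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vx}{\overline{x}}
\newcommand{\vy}{\overline{y}}
\newcommand{\vh}{\overline{h}}
\newcommand{\MVP}{\mathrm{MVP}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

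\title{Exponential Lower Bounds for Low-Degree Cone Proofs\\ and a Polynomial-Size Positivstellensatz:\\ How Should Inequalities Be Multiplied?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cone Proof System (CPS) of Alekseev, Grigoriev, Hirsch and Tzameret writes a Positivstellensatz refutation as one algebraic circuit. We prove an unconditional exponential size lower bound for real CPS refutations of polynomial degree. We also determine, up to logarithmic factors, how size and degree trade off in the part of a refutation that lies outside the squares. The hard instance is the \emph{monotone value principle}, a system of cubic equations and sign conditions which says that a certain subtraction-free circuit has nonnegative inputs and a negative output.

\begin{description}
\item[Unconditional CPS lower bounds:]
The principle on $N$ variables has a refutation of size $O(N)$ and another of degree $O(N)$. However, every refutation of size $s$ and degree $D$ satisfies $\log s\cdot\log D=\Omega(\sqrt N)$. Hence refutations of polynomial degree need size $2^{\Omega(\sqrt N/\log N)}$. The circuits may have any depth and any real constants. The bound persists when all sums of squares, and all reasoning in the ideal of the equations, are free.

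\item[A polynomial-size Positivstellensatz:]
The Krivine--Stengle certificate for $m$ inequalities involves $2^m$ products. We prove that, for every infeasible system in $n$ variables, $-1$ can be obtained from the inequalities and from sums of squares by $O(n^4m^2)$ additions and multiplications. A version with bounded degree matches the lower bound up to a factor $\log^2m$ in $\log s\cdot\log D$.
\end{description}

Both results concern real variables. Superpolynomial lower bounds for boolean CPS, and for real CPS of unrestricted degree, remain open. By the second result, any such bound has to use the cost of computing the multipliers.
\end{abstract}

\tableofcontents

\section{Introduction}

A system of polynomial equations is refuted by exhibiting $1$ in its ideal, and a system of inequalities by exhibiting $-1$ in its cone. Measuring these certificates by algebraic circuit size gives the Ideal Proof System (IPS) of Grochow and Pitassi \cite{GP18} and its semi-algebraic counterpart, the Cone Proof System (CPS) of Alekseev, Grigoriev, Hirsch and Tzameret \cite{AGHT20}. The latter paper proves an IPS lower bound under the Shub--Smale hypothesis. Its hard instance, the binary value principle, is easy for CPS, so the argument gives no information about the limits of the stronger system.

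Unconditional size lower bounds in this area mostly concern restricted circuits, such as multilinear formulas or circuits of constant depth. For general circuits and instances of small size, the unconditional superpolynomial bounds that we know of come from the degree or the bit length that \emph{every} refutation must have. They do not apply to an instance that has a low-degree refutation with small coefficients.

We show that cone proofs face an obstacle of another kind. An ideal is closed under multiplication by arbitrary polynomials, so all the work in an IPS refutation can be placed in the multipliers. In a cone one must also decide which inequalities to multiply with each other, and in what order. This pattern of products can be forced to be complicated, however powerful the multipliers are. We determine how complicated it can be.

\subsection{Background}

\paragraph{Semi-Algebraic Proofs.}
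Let $\cF$ be a finite set of polynomial equations and let $\cH=\{h_1\ge0,\dots,h_m\ge0\}$ be a set of inequalities, in $n$ real variables. By the Positivstellensatz of Krivine and Stengle \cite{Kri64,Ste74}, the system has no real solution if and only if there are sums of squares $\sigma_S$ with
\begin{equation}\label{eq:KS}
\sum_{S\subseteq[m]}\sigma_S\prod_{j\in S}h_j\equiv-1\pmod{\langle\cF\rangle}.
\end{equation}
Grigoriev and Vorobjov \cite{GV02} introduced such identities as a proof system and proved exponential lower bounds on their degree.

\paragraph{The Cone Proof System.}
A CPS refutation is a circuit that builds $-1$ from the axioms, from nonnegative constants and from squares of arbitrary circuits, using addition and multiplication (Definition~\ref{def:cps}). Intermediate results may be reused. We work with \emph{real} CPS, which has no boolean axioms.

Refutations of polynomial degree are the analogue for proofs of the class $\mathsf{VP}$. The bound on syntactic length under which \cite{AGHT20} prove their simulation theorem also forces polynomial degree.

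\paragraph{Skeletons.}
Cut a CPS refutation at its squaring gates, and work modulo the equations. What remains is a subtraction-free circuit whose leaves are the $h_j$ and sums of squares. We call it a \emph{skeleton} (Definition~\ref{def:skeleton}). Its size counts each sum of squares as one node, and its degree is its degree in the $h_j$. Thus a skeleton pays nothing for the multipliers or for IPS reasoning. The certificate \eqref{eq:KS} is a skeleton of size $O(2^m)$ and degree at most $m$.

\subsection{Our Results and Techniques}

The hard instance asserts that sums and products of nonnegative numbers can be negative.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{definition}[Monotone Value Principle $\MVP_m$]\label{def:mvp}
Let $m\ge2$ and write $v_{0j}:=x_j$. The system $\MVP_m$ consists of the inequalities $x_1\ge0,\dots,x_m\ge0$, $z\ge0$ and the equations
\begin{align*}
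t_i&=\textstyle\sum_{j=1}^m w_{ij}^2\,v_{i-1,j} && (i\in[m]),\\
v_{ij}&=v_{i-1,j}\,(u_{ij}^2+t_i) && (i\in[m-1],\ j\in[m]),\\
z\,t_m&=-1.
\end{align*}
It has $m+1$ inequalities and $N=3m^2+1$ variables.
\end{definition}
\end{minipage}}
\medskip

\subsubsection{Lower Bounds}

Each of the two measures, taken alone, is small on this instance.

\begin{proposition*}[Proposition~\ref{prop:upper}]
$\MVP_m$ has a real CPS refutation of size $O(N)$ and degree $2^{O(\sqrt N)}$. It also has a refutation of degree $O(N)$.
\end{proposition*}

They cannot be small together.

\begin{theorem*}[Theorem~\ref{thm:lower}]
If $\MVP_m$ has a real CPS refutation, or just a skeleton, of size $s$ and degree at most $D$, where $D\ge1$, then
\[
\bigl(\lceil\log D\rceil+1\bigr)\cdot\bigl\lceil20\log(s+3)\bigr\rceil\ \ge\ m.
\]
\end{theorem*}

So refutations of polynomial degree have size $2^{\Omega(\sqrt N/\log N)}$. Conversely, refutations of polynomial size have degree $2^{\Omega(\sqrt N/\log N)}$, although linear degree suffices when size is unrestricted.

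\medskip\noindent\emph{Proof sketch.}
Solving the equations turns a skeleton into an identity between rational functions. Expand it into a sum over parse trees, and order monomials lexicographically by a sequence of integer weights. The leading terms of the dominant parse trees must cancel.

We choose the weights one at a time. A sum of squares always has even weight. So the multipliers can never create a tie between two products of inequalities whose weights have different parity. Each weight therefore imposes one linear constraint over $\F_2$ on the dominant parse trees. An isolation argument shows that after $O(\log s\cdot\log D)$ constraints, all dominant parse trees use each $x_j$ the same number of times modulo $2$.

The circuit inside $\MVP_m$ can absorb $m-1$ constraints, because each of its layers can be steered to perform one step of Gaussian elimination. If the skeleton is isolated first, we complete the order so that all dominant terms have the same sign. Then they cannot cancel. \qed

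\subsubsection{A Polynomial-Size Positivstellensatz}

One might hope that a better instance would remove the degree restriction. For skeletons this is impossible.

\begin{theorem*}[Theorem~\ref{thm:upper}]
Let a system of polynomial equations and $m\ge1$ inequalities in $n\ge1$ variables have no real solution. For every integer $b\ge1$ it has a skeleton of size $O(n^4(m+1)^{b+1})$ and degree at most $(b+1)^{\lfloor\min(m,n)/b\rfloor+1}$.
\end{theorem*}

For $b=1$, the $2^m$ products in \eqref{eq:KS} are replaced by $O(n^4m^2)$ nested operations. There is no compactness assumption, and the size does not depend on the degrees of the input polynomials. We give no bound on the complexity of the sums of squares. When $n$ is polynomial in $m$, every $b\in[m]$ gives $\log s\cdot\log D=O(m\log^2m)$, which nearly matches the lower bound.

\medskip\noindent\emph{Proof idea.}
After resolving singularities, each $h_j$ is locally a unit times a monomial. Near each point, linear algebra over $\F_2$ then gives a product of the $h_j$ that is negative. This product depends on the point.

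We find it by running Gaussian elimination inside the skeleton. The divisors are processed from the nearest to the farthest, and sums of squares act as switches that select the pivots. A switch is unreliable where two divisors are about equally near. We therefore run $O(n^2)$ copies with different notions of nearness, one of which is reliable at any given point. An induction on dimension then clears the denominators. \qed

\subsection{Conclusions}

The two theorems give the worst-case size--degree trade-off for skeletons, up to logarithmic factors. Multiplying inequalities is exponentially expensive at polynomial degree, and it is always cheap at exponential degree. In particular, polynomial-degree CPS does not simulate CPS even on instances that have refutations of linear degree.

We do not settle the boolean questions raised in \cite{AGHT20}. These include unconditional lower bounds for boolean IPS or CPS, and whether IPS simulates CPS on CNF formulas. Our method cannot reach them: on a finite set of points, free squares can select a violated inequality by interpolation. Nor do we obtain a superpolynomial bound for real CPS of unrestricted degree. By Corollary~\ref{cor:barrier}, such a bound must exploit the cost of the multipliers.

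\subsection{Relation to other Work}

\paragraph{Lower bounds for circuit-based proofs.}
Lower bounds for restricted forms of IPS began with Forbes, Shpilka, Tzameret and Wigderson \cite{FSTW16}. See \cite{AF22,GHT22,BHLS26,HLT26} for later results on constant-depth, multilinear and read-once models. Alekseev \cite{Ale21} proved an unconditional bit-size bound for the binary value principle in polynomial calculus with extension. Part \cite{Par26} proves lower bounds for depth-three proofs in the algebraic monotone calculus. The degree bounds of \cite{GV02} give systems with no real refutation of polynomial degree at all. To our knowledge, Theorem~\ref{thm:lower} is the first superpolynomial lower bound for general polynomial-degree CPS on a small instance that has such refutations.

Superpolynomial circuit lower bounds for the permanent were recently announced \cite{Cla26,Ope26}. We do not use them. Prunescu \cite{Pru26} derives from them a lower bound for the knapsack polynomial and explains why his reduction does not extend to its multiples, which is what an argument in the style of \cite{AGHT20} would need.

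\paragraph{Trade-offs and monotone computation.}
Trade-offs in which a small proof must exceed the worst-case bound on another measure go back to Razborov \cite{Raz16}. Size--degree trade-offs for polynomial calculus appear in \cite{LNSS20}. Passing to leading terms is standard for monotone and subtraction-free circuits \cite{JS82,FGK16}. The difference here is that arbitrary squares are available, so only the parities of exponents carry information. Our decomposition of parse trees is the one behind depth reduction \cite{VSBR83}, and isolation in doubling stages follows \cite{FGT16,vMP19}.

\paragraph{Real algebra.}
The link between orderings and linear algebra over $\F_2$ is the classical Baer--Krull correspondence \cite{PD01}. Under compactness hypotheses, products of inequalities can be omitted or reduced in number \cite{Put93,JP01}. The Br\"ocker--Scheiderer theorem \cite{BCR98} bounds the number of inequalities needed to \emph{describe} a basic open set, whereas Theorem~\ref{thm:upper} bounds the length of a derivation. Our use of several copies with staggered failure regions is modelled on the coverings of Kolmogorov and Ostrand \cite{Ost65}. The step that combines the copies by a high even power is as in Schweighofer \cite{Sch05}.

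\section{Preliminaries}

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$ and take $\log$ to base $2$. The standard bilinear form, over $\Z$ or $\F_2$, is $\ip{\cdot}{\cdot}$. For $e\in\Z_{\ge0}^m$ we put $h^e=\prod_jh_j^{e_j}$. Zero counts as a sum of squares. Sums of squares in a ring are closed under addition and multiplication. In a field, the nonzero ones are also closed under inversion. Circuits have binary sum and product gates, and their size is their number of nodes.

\subsection{Cone Proofs and Skeletons}

Fix equations $\cF=\{f_i=0\}_i$ and inequalities $\cH=\{h_j\ge0\}_{j\in[m]}$ over $\R[\vx]$. A \emph{squaring gate} is a product gate that takes both inputs from the same node.

\begin{definition}[real CPS \cite{AGHT20}]\label{def:cps}
Let $\vy$ contain one placeholder variable for each of the polynomials $h_j$, $f_i$ and $-f_i$. A circuit $C(\vx,\vy)$ over $\R$ is \emph{conic} if every path to the output from an $\vx$-variable or a negative constant meets a squaring gate. It is a \emph{real CPS refutation} if it is conic and computes $-1$ once each placeholder is replaced by its polynomial. Its \emph{degree} is the total degree of the polynomial $C(\vx,\vy)$, before this replacement.
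\end{definition}

\begin{definition}[skeleton]\label{def:skeleton}
A \emph{skeleton} for $\cF,\cH$ is a circuit $\Gamma(y_1,\dots,y_m)$, each of whose leaves is a variable $y_j$ or a sum of squares in $\R[\vx]$, such that $\Gamma(\vh)+1\in\langle\cF\rangle$. Its \emph{degree} is the degree in $\vy$ of the polynomial it computes in $\R[\vx][\vy]$.
\end{definition}

A \emph{parse tree} is obtained by unfolding a circuit from its output, keeping one input of each sum gate and both inputs of each product gate. The circuit computes the sum, over all parse trees, of the product of the leaves. Nonzero sums of squares cannot add up to zero. Hence, in a skeleton of degree $D$, a parse tree without a zero leaf has at most $D$ leaves labelled by variables.

We use the following identity to multiply an equation by an arbitrary polynomial $p$:
\begin{equation}\label{eq:mult}
p\cdot f=\Bigl(\frac{p+1}2\Bigr)^2\cdot f+\Bigl(\frac{p-1}2\Bigr)^2\cdot(-f).
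\end{equation}

\begin{lemma}\label{lem:skeleton}
A real CPS refutation of size $s$ and degree $D$ yields a skeleton of size at most $s$ and degree at most $D$.
\end{lemma}

\begin{proof}
Traverse $C$ backwards from the output, and stop at every squaring gate. Since $C$ is conic, the leaves of the resulting circuit are squaring gates, nonnegative constants and placeholders. Replace each squaring gate by the square in $\R[\vx]$ that it computes after the axioms are substituted. Replace the placeholders of $\pm f_i$ by $0$. The result is a skeleton $\Gamma$ of size at most $s$.

Before these replacements, the parse trees write $C(\vx,\vy)$ as a sum of polynomials that are nonnegative on the cone $\{\vy\ge0\}$. The top homogeneous parts of these polynomials are also nonnegative on this cone, which has nonempty interior, so they cannot cancel. Thus every nonzero summand has degree at most $D$, and its parse tree has at most $D$ placeholder leaves. Every parse tree of $\Gamma$ without a zero leaf comes from a nonzero summand.
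\end{proof}

\subsection{Leading Terms}

Let $K=\R(\xi_1,\dots,\xi_r)$. A \emph{weight} is a vector $\omega\in\Z^r$, and $\omega(\xi^\alpha)=\ip{\omega}{\alpha}$. Let $\Omega=(\omega_1,\dots,\omega_i)$ be a sequence of weights and let $f\neq0$ be a polynomial. We let $\deg_\Omega f\in\Z^i$ be the lexicographic maximum of $(\omega_1(M),\dots,\omega_i(M))$ over the monomials $M$ of $f$. The sum of the terms attaining it is $\ini_\Omega f$. It can be computed by applying $\ini_{\omega_1},\dots,\ini_{\omega_i}$ in turn. The map $\deg_\Omega$ is additive on products, and so it extends to $K^\times$.

We call $\Omega$ \emph{total} if its weights span $\Q^r$. In that case every $f\in K^\times$ has a leading term $c\,\xi^\alpha$ with $\alpha\in\Z^r$. Leading terms are multiplicative, and $\deg_\Omega f$ determines $\alpha$. Passing to a common denominator gives the following.

\begin{fact}\label{fact:lead}
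\begin{enumerate}
\item If $f\ne0$ is a sum of squares in $K$, then all entries of $\deg_\Omega f$ are even. If $\Omega$ is total, the leading term of $f$ has even exponents and a positive coefficient.
\item Let $\Omega$ be total, and consider a nonempty finite sum of elements of $K^\times$. If all summands of maximal degree have leading coefficients of the same sign, then the sum is nonzero.
\end{enumerate}
\end{fact}

\subsection{Real Varieties}

The next two classical facts are used only in Section~\ref{sec:upper}.

\begin{fact}[Hironaka \cite{Hir64}]\label{fact:res}
Let $K$ be a finitely generated field extension of $\R$ and let $h_1,\dots,h_m\in K^\times$. There are a smooth projective variety $X$ over $\R$ with function field $K$, and prime divisors $E_1,\dots,E_\nu$ whose union contains all zeros and poles of the $h_j$, with the following property. At each point, local equations of the $E_k$ through that point form part of a regular system of parameters.
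\end{fact}

\begin{fact}[Artin--Lang; see \cite{BCR98}]\label{fact:artin}
Let $X$ be a smooth irreducible variety over $\R$ with function field $K$. Every nonempty Euclidean-open subset of $X(\R)$ is Zariski dense in $X$. If $g\in K$ is regular and nonnegative at all real points of some nonempty Zariski-open subset of $X$, then $g$ is a sum of squares in $K$. In particular, $-1$ is a sum of squares in $K$ when $X(\R)=\emptyset$.
\end{fact}

\section{Unconditional CPS Lower Bounds}\label{sec:lower}

Let $T_i$ and $V_{ij}$ be the polynomials in $\vx,\overline u,\overline w$ that the first two groups of equations of $\MVP_m$ define for $t_i$ and $v_{ij}$, with $V_{0j}=x_j$. They have nonnegative coefficients. We put $T=T_m$.

\subsection{Upper Bounds}

\begin{proposition}\label{prop:upper}
$\MVP_m$ has a real CPS refutation of size $O(m^2)$ and degree $2^{O(m)}$. It also has a refutation of degree $O(m^2)$.
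\end{proposition}

\begin{proof}
Write the equations as $A_i=0$ and $B_{ij}=0$, where $A_i=t_i-\sum_jw_{ij}^2v_{i-1,j}$ and $B_{ij}=v_{ij}-v_{i-1,j}(u_{ij}^2+t_i)$.

\emph{Small size.} The differences $\delta_i=T_i-t_i$ and $\varepsilon_{ij}=V_{ij}-v_{ij}$ satisfy $\varepsilon_{0j}=0$ and
\[
\delta_i=\sum_jw_{ij}^2\,\varepsilon_{i-1,j}-A_i,\qquad
\varepsilon_{ij}=(u_{ij}^2+T_i)\,\varepsilon_{i-1,j}+v_{i-1,j}\,\delta_i-B_{ij}.
\]
By \eqref{eq:mult}, one conic circuit of size $O(m^2)$ derives all of $\pm\delta_i$ and $\pm\varepsilon_{ij}$. The defining recursion for $T$ is itself conic in the placeholders of the $x_j$. Finally, $-1=zT-z\delta_m-(zt_m+1)$. The degrees of the $T_i$ are $2^{O(m)}$, and so is the degree of the whole circuit.

\emph{Small degree.} For $i=m-1,\dots,0$ we write
\[
zt_m=z\sum_{S\subseteq[m]}\sigma_{i,S}\prod_{j\in S}v_{ij}+(\text{multiples of the equations}),
\]
where the $\sigma_{i,S}$ are sums of squares and every summand has degree at most $4+3m(m-1-i)$. For $i=m-1$ this is the equation $A_m=0$ multiplied by $z$.

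To pass from $i$ to $i-1$, replace each factor $v_{ij}$ with $j\in S$ by $v_{i-1,j}(u_{ij}^2+\sum_kw_{ik}^2v_{i-1,k})$, one at a time. The two differ by $B_{ij}+v_{i-1,j}A_i$, so the degree grows by at most $3m$. After expanding, each new monomial is a square times a product of distinct variables $v_{i-1,k}$, and its coefficient is positive. At $i=0$ we subtract $zt_m+1$ and obtain a certificate \eqref{eq:KS} of degree at most $N$. By \eqref{eq:mult} it is a CPS refutation of degree $O(N)$.
\end{proof}

\subsection{Steering the Instance}

For the rest of this section, $K=\R(\vx,\overline u,\overline w)$ and weights refer to these variables. The \emph{parity} of a monomial is the vector of its $\vx$-exponents, reduced modulo $2$.

\begin{lemma}[steering lemma]\label{lem:steer}
There is a rule that receives $a_1,\dots,a_{m-1}\in\F_2^m$ one at a time and answers $a_i$ with a weight $\omega_i$, depending only on $a_1,\dots,a_i$, such that:
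\begin{enumerate}
\item $\omega_i(x_j)\equiv a_{ij}\pmod2$ for all $i,j$;
\item $\deg_{(\omega_1,\dots,\omega_i)}T=(0,\dots,0)$ for all $i$;
\item $(\omega_1,\dots,\omega_{m-1})$ extends to a total sequence for which the leading monomial of $T$ has nonzero parity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_i(\xi_1,\dots,\xi_m)$ be the polynomial obtained by running the recursion for $t_m$ from layer $i$ onwards, with $\xi_j$ in place of $v_{ij}$. Its other variables are the $u_{lj},w_{lj}$ with $l>i$. Thus $T=F_0(\vx)$ and $F_{m-1}=\sum_jw_{mj}^2\xi_j$. Moreover,
\begin{equation}\label{eq:F}
F_{i-1}(\overline\xi)=F_i(\overline{\xi'}),\qquad\text{where }\ \xi'_j=\xi_j\Bigl(u_{ij}^2+\sum_kw_{ik}^2\xi_k\Bigr).
\end{equation}
Let $W_i=\{g\in\F_2^m:\ip{a_l}{g}=0\text{ for all }l\le i\}$. We maintain the invariant
\[
\ini_{(\omega_1,\dots,\omega_i)}T=F_i(M_{i1},\dots,M_{im}),
\]
where the $M_{ij}$ are monomials in $\vx$ and the $u_{lk},w_{lk}$ with $l\le i$, and their parities $g_{ij}$ span $W_i$. For $i=0$ take $M_{0j}=x_j$.

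Given $a_i$, let $\omega_i(x_j)\in\{0,1\}$ be $a_{ij}$, and give weight $0$ to the $u$- and $w$-variables of earlier layers. Call $j$ \emph{odd} if $\ip{a_i}{g_{i-1,j}}=1$, which is the case exactly when $\omega_i(M_{i-1,j})$ is odd. Let $p$ be an odd index if there is one, and any index otherwise.

Choose the weights of the $w_{ik}$ so that $w_{ip}^2M_{i-1,p}$ is the unique heaviest term of $\sum_kw_{ik}^2M_{i-1,k}$. Choose the weight of $u_{ij}$ so that $u_{ij}^2$ is lighter than this term if $j$ is odd, and heavier otherwise. Under the substitution $\xi_k=M_{i-1,k}$, the initial form of $\xi'_j$ is then the monomial
\[
M_{ij}=\begin{cases}M_{i-1,j}\,M_{i-1,p}\,w_{ip}^2&\text{if $j$ is odd},\\ M_{i-1,j}\,u_{ij}^2&\text{otherwise.}\end{cases}
\]
In both cases $\omega_i(M_{ij})$ is even. Its parity $g_{ij}$ is the image of $g_{i-1,j}$ under the map $g\mapsto g+\ip{a_i}{g}\,g_{i-1,p}$. This map projects $W_{i-1}$ onto $W_i$, so the $g_{ij}$ span $W_i$.

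For $l>i$ set $\omega_i(u_{lj})=0$ and $\omega_i(w_{lj})=-\omega_i(M_{ij})/2$, which is an integer. Give $\xi_j$ the weight $\omega_i(M_{ij})$. By induction on $l>i$, in the recursion defining $F_i$ each $t_l$ is homogeneous of weight $0$, and each $v_{lj}$ is homogeneous of the same weight as $\xi_j$. So $F_i$ is homogeneous of weight $0$. Its coefficients are nonnegative, and hence $F_i(M_{i1},\dots,M_{im})\ne0$. By \eqref{eq:F}, this polynomial is the $\omega_i$-initial form of $F_{i-1}(M_{i-1,1},\dots,M_{i-1,m})$. This proves the invariant, and items 1 and 2.

After $m-1$ steps the initial form is $\sum_jw_{mj}^2M_{m-1,j}$. Since $W_{m-1}\ne0$, some $g_{m-1,j}$ is nonzero. Append the weight that is $1$ on $w_{mj}$ and $0$ elsewhere, and then append all coordinate weights. This gives item 3.
\end{proof}

\subsection{Isolating the Skeleton}

\begin{theorem}\label{thm:lower}
If $\MVP_m$ has a real CPS refutation, or a skeleton, of size $s$ and degree at most $D$, where $D\ge1$, then $(\lceil\log D\rceil+1)\cdot\lceil20\log(s+3)\rceil\ge m$.
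\end{theorem}

\begin{proof}
By Lemma~\ref{lem:skeleton} it suffices to treat a skeleton $\Gamma$. Suppose that the left-hand side is at most $m-1$.

Map the polynomial ring of $\MVP_m$ to $K$ by $t_i\mapsto T_i$, $v_{ij}\mapsto V_{ij}$ and $z\mapsto-1/T$. All equations map to zero. So the circuit $\Gamma+1$, which has $s+2$ nodes, evaluates to $0$ in $K$. Its leaves take the values $x_j$ (we call these \emph{$x$-leaves}), $-1/T$ (\emph{$z$-leaves}), or sums of squares. Let $\val(\pi)\in K$ be the product of the leaves of a parse tree $\pi$. We discard all trees of value zero. At least one tree remains, namely the one for the constant $1$, and
\begin{equation}\label{eq:zero}
\sum_\pi\val(\pi)=0.
\end{equation}
Each remaining tree has at most $D$ $x$-leaves.

A \emph{piece} of a parse tree is the subtree at some node, possibly with the subtree at one of its nodes removed to leave a \emph{hole}. Its \emph{type} is the gate at its root, together with the gate at its hole if there is one. There are at most $(s+2)(s+3)$ types. Its \emph{value} is the product of its leaves, and its \emph{load} is its number of $x$-leaves. Its \emph{parity} is the vector in $\F_2^m$ that counts modulo $2$ the leaves of each label $x_j$.

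We choose vectors $a_1,a_2,\dots$ and let Lemma~\ref{lem:steer} supply the weights. Given the current sequence $\Omega=(\omega_1,\dots,\omega_i)$, call a tree \emph{dominant} if $\deg_\Omega\val(\pi)$ is maximal. Call a piece dominant if it is a piece of a dominant tree. Extending $\Omega$ can only shrink the set of dominant trees.

\begin{claim}\label{cl:exchange}
If two dominant pieces have the same type and parities $g,g'$, then $\ip{a_l}{g}=\ip{a_l}{g'}$ for all $l\le i$.
\end{claim}

\begin{proof}
Their values have the same degree. Otherwise we could substitute the piece of larger degree for the other one, and obtain a parse tree of larger degree than a dominant one. Now look at the $l$th entry of the degree modulo $2$. A leaf $x_j$ contributes $a_{lj}$ and a $z$-leaf contributes $0$, by Lemma~\ref{lem:steer}. A sum of squares contributes $0$, by Fact~\ref{fact:lead}. So for a piece of parity $g$ this entry is $\ip{a_l}{g}$.
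\end{proof}

\begin{claim}\label{cl:split}
Let $\theta\ge1$. The leaves of a piece of load at most $2\theta$ can be partitioned among at most five pieces of the same tree, each of load at most $\theta$.
\end{claim}

\begin{proof}
We may assume that the load exceeds $\theta$. Suppose first that there is no hole. Take a lowest node whose subtree has load greater than $\theta$. It is a product node, because leaves have load at most $1$ and sum nodes have one child. The subtrees at its two children and the part above it are three pieces of load at most $\theta$.

If there is a hole, consider the path from the root to the hole. Take the lowest node on this path such that the part of the piece rooted there has load greater than $\theta$. It is again a product node. The part above it, and the part rooted at its child on the path, have load at most $\theta$. The subtree at its other child has no hole, so it splits into at most three pieces.
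\end{proof}

We proceed in stages $k=0,1,\dots,\lceil\log D\rceil$. At the end of stage $k$ the following will hold:
\begin{quote}
$(*_k)$\quad Dominant pieces of the same type and of load at most $2^k$ have the same parity.
\end{quote}
Let $\Pi_k$ be the set of parities of dominant pieces of load at most $2^k$ at the start of stage $k$. Then $|\Pi_0|\le s+1$. For $k\ge1$, Claim~\ref{cl:split} and $(*_{k-1})$ show that each element of $\Pi_k$ is determined by a list of at most five types. In all cases $|\Pi_k|\le(s+3)^{10}$.

A uniformly random $a\in\F_2^m$ takes different values on two given distinct vectors with probability $1/2$. By a union bound, some $\lceil20\log(s+3)\rceil$ vectors together separate all pairs in $\Pi_k$. We play these vectors in stage $k$. Afterwards, Claim~\ref{cl:exchange} gives $(*_k)$.

By assumption all stages together use at most $m-1$ vectors, and we pad with zero vectors up to $m-1$. A whole parse tree is a piece of load at most $D$. So all dominant trees now have the same parity $g$.

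Extend $\Omega$ to a total sequence as in Lemma~\ref{lem:steer}. Let $\beta\ne0$ be the parity of the leading monomial of $T$. The leading coefficient of $T$ is positive. Let $\pi$ be a tree that is still dominant, and let $e(\pi)$ be its number of $z$-leaves. By Fact~\ref{fact:lead}, the leading term of $\val(\pi)$ has parity $g+e(\pi)\beta$ and sign $(-1)^{e(\pi)}$. All dominant trees have the same leading monomial. Since $\beta\ne0$, they agree on $e(\pi)\bmod2$, and hence on the sign. By Fact~\ref{fact:lead} this contradicts \eqref{eq:zero}.
\end{proof}

\begin{corollary}
Let $N=3m^2+1$. Among the real CPS refutations of $\MVP_m$:
\begin{enumerate}
\item those of degree $N^{O(1)}$ have size $2^{\Omega(\sqrt N/\log N)}$;
\item those of size $N^{O(1)}$ have degree $2^{\Omega(\sqrt N/\log N)}$;
\item those that are formulas outside their squaring gates have size $2^{\Omega(N^{1/4})}$, whatever their degree.
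\end{enumerate}
\end{corollary}

\begin{proof}
Items 1 and 2 are immediate. In item 3 the skeleton is a formula, so its degree is at most its size.
\end{proof}

\section{A Polynomial-Size Positivstellensatz}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $\cF,\cH$ be a system with $m\ge1$ inequalities in $n\ge1$ variables that has no real solution. For every integer $b\ge1$ it has a skeleton of size $O(n^4(m+1)^{b+1})$ and degree at most $(b+1)^q$, where $q=\lfloor\min(m,n)/b\rfloor+1$.
\end{theorem}

\subsection{The Universal Skeleton}

The shape of the circuit depends only on $n$, $m$ and $b$. It has $\kappa=\binom{n+1}2+1$ parallel \emph{copies}, each with $q$ layers. For $c\in[\kappa]$, $j\in[m]$ and $0\le i<q$, put $g_j^{c,0}=y_j$ and
\begin{equation}\label{eq:layer}
g_j^{c,i+1}=g_j^{c,i}\cdot\sum_{S\subseteq[m],\ |S|\le b}\sigma^{c,i}_{j,S}\prod_{j'\in S}g_{j'}^{c,i}.
\end{equation}
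The output is
\begin{equation}\label{eq:out}
U_\sigma(\vy)=\sigma_0+\sum_{c,j}\sigma^c_j\,g_j^{c,q}.
\end{equation}
Here $\sigma$ denotes the family of all coefficients. The circuit has size $O(\kappa q\,m(m+1)^b)=O(n^3(m+1)^{b+1})$ and degree at most $(b+1)^q$ in $\vy$.

\subsection{Function Fields}

\begin{proposition}\label{prop:field}
Let $\mathfrak p\subset\R[x_1,\dots,x_n]$ be a prime ideal, none of whose real zeros satisfies $\cH$. Let $K$ be the fraction field of $\R[\vx]/\mathfrak p$. Then $U_\sigma(\vh)=-1$ in $K$ for some family $\sigma$ of sums of squares in $K$.
\end{proposition}

We may assume that every $h_j$ is nonzero in $K$. Otherwise we drop those that vanish and set to zero every coefficient that mentions them. The argument below uses only that $qb>\min(m,n)$, which remains true.

Take $X$ and $E_1,\dots,E_\nu$ from Fact~\ref{fact:res}. If $X(\R)=\emptyset$, then $-1$ is a sum of squares, and we use only $\sigma_0$. So assume that $X(\R)\ne\emptyset$. It is a compact manifold of dimension at most $n$. Let $X^\circ=X(\R)\setminus\bigcup_kE_k$, which is nonempty by Fact~\ref{fact:artin}. Below, $O(\cdot)$ may depend on $X$, on the $h_j$ and on all choices made so far, but never on the point of $X^\circ$.

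\paragraph{Distances to the divisors.}
For each $k$, choose a very ample line bundle $\mathcal L$ such that $\mathcal L(-E_k)$ is globally generated. Choose real sections $\eta_l$ that generate $\mathcal L$, and real sections $\eta'_l$ that generate the subsheaf $\mathcal L(-E_k)$. Then $\rho_k=\sum_l(\eta'_l)^2/\sum_l\eta_l^2$ is a sum of squares in $K$. Near every real point it is the square of a local equation of $E_k$ times a positive regular function. We scale it so that $\rho_k\le1$ on $X(\R)$, and put $L_k=-\ln\rho_k\ge0$ on $X^\circ$.

Let $\alpha_k\in\Z^m$ list the orders of $h_1,\dots,h_m$ along $E_k$. The function $h_j^2\prod_k\rho_k^{-\alpha_{kj}}$ is regular and positive on the compact set $X(\R)$. Hence, for each fixed $e$,
\begin{equation}\label{eq:size}
\ln|h^e|=-\tfrac12\sum_k\ip{\alpha_k}{e}L_k+O(1)\qquad\text{on }X^\circ.
\end{equation}

\begin{lemma}[local contradiction]\label{lem:local}
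There is $\Lambda\ge1$ such that the following holds for every $\xi\in X^\circ$. The set $I(\xi)=\{k\in[\nu]:L_k(\xi)\ge\Lambda\}$ has at most $n$ elements. Moreover, there is $e\in\{0,1\}^m$ such that $h^e(\xi)<0$ and $\ip{\alpha_k}{e}$ is even for all $k\in I(\xi)$.
\end{lemma}

\begin{proof}
No point of $X^\circ$ makes all the $h_j$ positive. Indeed, such points form an open set. If it were nonempty, it would be Zariski dense, and would contain a point corresponding to a real zero of $\mathfrak p$ that satisfies $\cH$.

Fix $p\in X(\R)$ and let $J=\{k:p\in E_k\}$, so that $|J|\le n$. Near $p$, each $h_j$ is a unit times $\prod_{k\in J}\zeta_k^{\alpha_{kj}}$, where the $\zeta_k$ are part of a coordinate system. Encode signs in $\F_2$, with $0$ for positive. The sign vectors of $\vh$ at points of $X^\circ$ near $p$ then form a whole coset of the span of $\{\alpha_k\bmod2:k\in J\}$. This coset does not contain $0$. So some $e\in\F_2^m$ is orthogonal to the span and has inner product $1$ with the coset. Thus $h^e<0$ on $X^\circ$ near $p$.

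Choose a compact neighbourhood of $p$ on which this holds and which misses every $E_k$ with $k\notin J$. Finitely many such neighbourhoods cover $X(\R)$. Take $\Lambda$ so large that, on each of them, $L_k<\Lambda$ for all $k$ outside the corresponding set $J$. Then $I(\xi)\subseteq J$ for any of these neighbourhoods that contains $\xi$.
\end{proof}

\paragraph{Sorting the divisors.}
Add an index $\infty:=\nu+1$, with $\alpha_\infty=0$, $L_\infty=\Lambda$ and $\rho_\infty=\exp(-\Lambda)$. In copy $c$, the \emph{score} of an index $k\in[\nu+1]$ is $\theta_k=4^{ck}L_k$. Call $c$ \emph{good at $\xi$} if the scores of any two distinct indices in $I(\xi)\cup\{\infty\}$ differ by a factor of at least $2$.

For a fixed pair of indices, increasing $c$ by one changes the ratio of their scores by a factor of at least $4$, always in the same direction. So each pair spoils at most one copy. There are at most $\binom{n+1}2<\kappa$ pairs, and hence \emph{some copy is good at every point of $X^\circ$}.

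Fix $c$, and drop it from the notation. If $c$ is good at $\xi$, the \emph{list} of $\xi$ consists of the indices in order of decreasing score, up to and including $\infty$. An index of $[\nu]\setminus I(\xi)$ has score less than $\theta_\infty/4$. Therefore the list lies in $I(\xi)\cup\{\infty\}$, and
\begin{equation}\label{eq:gap}
\text{each listed index has at least twice the score of every later or unlisted index.}
\end{equation}

Let $\cP_i$ be the set of sequences of distinct indices that stop at the first moment when either the last entry is $\infty$, or the vectors $\alpha_k\bmod2$ seen so far span a space of dimension $ib$. Thus $\cP_0$ contains only the empty sequence. No member of $\cP_i$ is a proper prefix of another. Every $P\in\cP_{i+1}$ has a unique prefix $P^-\in\cP_i$. The list of $\xi$ has a unique prefix $P_i(\xi)\in\cP_i$. Since $qb>\min(m,n)$, the prefix $P_q(\xi)$ is the whole list.

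\paragraph{Gaussian elimination along a list.}
Put $W(P)=\{e\in\F_2^m:\ip{\alpha_k}{e}=0\text{ for all }k\in P\}$. By induction on $i$, we attach to each $P\in\cP_i$ vectors $e_1(P),\dots,e_m(P)\in\Z_{\ge0}^m$ whose reductions modulo $2$ span $W(P)$. For $i=0$ these are the unit vectors.

For $P\in\cP_{i+1}$, the space $W(P)$ has codimension at most $b$ in $W(P^-)$. Choose at most $b$ pivot indices $j'$ for which the $e_{j'}(P^-)$ give a basis of the quotient. For each $j$ there is a unique set $S_j(P)$ of pivots such that
\[
e_j(P):=e_j(P^-)+\sum_{j'\in S_j(P)}e_{j'}(P^-)
\]
reduces into $W(P)$. Modulo $2$, these vectors are the images of a spanning set under a projection onto $W(P)$, so they span it. Define
\[
\Phi_j(P)=h^{e_j(P)}\prod_{k\in P}\rho_k^{-\ip{\alpha_k}{e_j(P)}/2},\qquad
\mu_j(P)=\prod_{k\in P\setminus P^-}\rho_k^{-\ip{\alpha_k}{e_j(P)}/2}.
\]
All exponents are integers, so $\mu_j(P)$ is a sum of squares. From the definitions and \eqref{eq:size},
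\begin{gather}
\Phi_j(P)=\mu_j(P)\,\Phi_j(P^-)\prod_{j'\in S_j(P)}\Phi_{j'}(P^-),\label{eq:rec}\\
\ln|\Phi_j(P)|=-\tfrac12\sum_{k\notin P}\ip{\alpha_k}{e_j(P)}L_k+O(1).\label{eq:phi}
\end{gather}
The next lemma shows that one choice of coefficients follows the correct elimination at all good points simultaneously.

\begin{lemma}[switching lemma]\label{lem:switch}
The coefficients of copy $c$ in \eqref{eq:layer} can be chosen as sums of squares in $K$ so that the following holds when $\vy=\vh$. For every $i\le q$ the functions $g_j^i$ are regular on $X^\circ$, and there is $C_i\ge1$ such that
\[
\frac1{C_i}\le\frac{g_j^i}{\Phi_j(P_i(\xi))}\le C_i
\]
for all $j$, at every point $\xi$ at which $c$ is good.
\end{lemma}

\begin{proof}
For $i=0$ both functions equal $h_j$. Assume the statement for $i$. Let $R$ be a large integer, and put $\tau_k=\rho_k^{-4^{ck}R}$, so that $\tau_k=\exp(R\theta_k)$ on $X^\circ$. For $P=(p_1,\dots,p_r)\in\cP_{i+1}$ let
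\[
\chi_P=\prod_{l=1}^r\frac{\tau_{p_l}}{\sum_{k\in[\nu+1]\setminus\{p_1,\dots,p_{l-1}\}}\tau_k}.
\]
This is a sum of squares in $K$, and each of its factors lies in $(0,1]$ on $X^\circ$. Set $\sigma^i_{j,S}=\sum_{P:\,S_j(P)=S}\chi_P\,\mu_j(P)$. Then $g_j^{i+1}$ is regular on $X^\circ$, and
\[
g_j^{i+1}=\sum_{P\in\cP_{i+1}}\chi_P\,Y_P,\qquad\text{where }\ Y_P=\mu_j(P)\,g_j^i\prod_{j'\in S_j(P)}g_{j'}^i.
\]
The constants in the following estimates do not depend on $R$.

Fix a point $\xi$ at which $c$ is good, and let $Q=P_{i+1}(\xi)=(k_1,k_2,\dots)$. Each factor of $\chi_Q$ is at least $1/(\nu+1)$, because its numerator is the largest term of its denominator. By \eqref{eq:rec} and the induction hypothesis, $\chi_QY_Q/\Phi_j(Q)$ therefore lies between two positive constants.

Now let $P\ne Q$. Let $l$ be the first position at which they differ, and let $Z=\theta_{k_l}(\xi)$. We have $Z\ge\theta_\infty\ge1$. By \eqref{eq:gap}, the $l$th factor of $\chi_P$ is at most $\exp(-RZ/2)$. Put $B=\{k_1,\dots,k_{l-1}\}$. Every $k\notin B$ has $L_k\le\theta_k\le Z$. Since $B\subseteq Q$, \eqref{eq:phi} gives $|\Phi_j(Q)|\ge\exp(-O(Z))$. We claim that $|Y_P|\le\exp(O(Z))$.
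\begin{itemize}
\item Suppose that $P^-=Q^-$. By \eqref{eq:rec} and the induction hypothesis, $Y_P$ is $\Phi_j(P)$ up to a bounded factor. Since $B\subseteq P$, the claim follows from \eqref{eq:phi}.
\item Suppose that $P^-\ne Q^-$. Neither is a prefix of the other, so both contain position $l$, and both contain $B$. Each $g_{j'}^i$ is $\Phi_{j'}(Q^-)$ up to a bounded factor, so its absolute value is $\exp(O(Z))$ by \eqref{eq:phi}. The function $\mu_j(P)$ involves only indices outside $B$, so it is $\exp(O(Z))$ as well.
\end{itemize}
Thus $|\chi_PY_P|\le\exp(O(Z)-RZ/2)\,|\chi_QY_Q|$. The set $\cP_{i+1}$ is finite and $Z\ge1$. So a single large $R$ ensures that, at all good points, the terms with $P\ne Q$ add up to at most half of $|\chi_QY_Q|$ in absolute value. The statement for $i+1$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
Apply Lemma~\ref{lem:switch} to every copy. Let $\xi\in X^\circ$, let $c$ be good at $\xi$, and let $P=P_q(\xi)$ be the whole list. Every unlisted index has $L_k\le\theta_\infty=O(1)$. By \eqref{eq:phi} and Lemma~\ref{lem:switch}, each $g_j^{c,q}(\xi)$ is then bounded away from $0$ and from infinity, and it has the sign of $h^{e_j(P)}(\xi)$.

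By Lemma~\ref{lem:local}, some $e\in W(P)$ has $h^e(\xi)<0$. The sign of $h^e(\xi)$ is a character of $e\in\F_2^m$, and the $e_j(P)$ span $W(P)$. Hence $g_j^{c,q}(\xi)<0$ for some $j$.

Put $\tilde g_{cj}=g_j^{c,q}/(1+(g_j^{c,q})^2)$, which takes values in $[-\frac12,\frac12]$. We have shown that there is $\delta>0$ such that, at every point of $X^\circ$, some $\tilde g_{cj}$ is at most $-\delta$. For a large integer $R$ we therefore have
\[
G:=\sum_{c,j}(1-\tilde g_{cj})^{2R}\,\tilde g_{cj}\ \le\ -\delta(1+\delta)^{2R}+\frac{\kappa m}2\ <\ 0\qquad\text{on }X^\circ.
\]
By Fact~\ref{fact:artin}, $-G$ is a nonzero sum of squares in $K$. Multiplying $G$ by the sum of squares $(-G)/G^2$ gives $-1$. So in \eqref{eq:out} we take $\sigma_0=0$ and
\[
\sigma_j^c=\frac{-G}{G^2}\cdot\frac{(1-\tilde g_{cj})^{2R}}{1+(g_j^{c,q})^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

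We first clear denominators.

\begin{lemma}\label{lem:clear}
Let $I\ne\R[\vx]$ be a radical ideal containing $\cF$. There are a family $\sigma$ of sums of squares in $\R[\vx]$, and a polynomial $f$ that is not a zero divisor modulo $I$, such that $U_\sigma(\vh)+f^2\in I$.
\end{lemma}

\begin{proof}
The total ring of fractions of $A=\R[\vx]/I$ is the product of the function fields of the minimal primes over $I$. Apply Proposition~\ref{prop:field} in each factor. The shape of $U$ is the same in all factors, so $U_\sigma(\vh)=-1$ for a family $\sigma$ of sums of squares in the total ring of fractions.

Choose a non-zero-divisor $d\in A$ such that $d^2$ times each coefficient is a sum of squares in $A$. Let $r_0=0$ and $r_{i+1}=(b+1)r_i+1$. Multiply $\sigma^{c,i}_{j,S}$ by $d^{2(r_{i+1}-(|S|+1)r_i)}$, which is a positive power of $d^2$. By induction on $i$, this multiplies $g_j^{c,i}$ by $d^{2r_i}$. Multiply each $\sigma_j^c$ by $d^2$, and $\sigma_0$ by $d^{2(r_q+1)}$. All coefficients are now sums of squares in $A$, and the output is $-f^2$ with $f=d^{r_q+1}$. Lift everything to $\R[\vx]$.
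\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $I_0=\sqrt{\langle\cF\rangle}$. As long as $I_t\ne\R[\vx]$, Lemma~\ref{lem:clear} gives $G_t=U_{\sigma^{(t)}}(\vh)$ and $f_t$ with $G_t+f_t^2\in I_t$. Put $I_{t+1}=\sqrt{I_t+\langle f_t\rangle}$. The dimension drops at each step, so $I_r=\R[\vx]$ for some $r\le n+1$.

Let $M$ be the set of polynomials of the form $\tau+\sum_{t<r}\tau_tG_t+a$, where $\tau$ and the $\tau_t$ are sums of squares and $a\in\langle\cF\rangle$. By \eqref{eq:mult}, $J=M\cap(-M)$ is an ideal. We show by induction that $I_t\subseteq\sqrt J$. This is clear for $t=0$.

If $I_t\subseteq\sqrt J$, then $(f_t^2+G_t)^{2k}\in J$ for some $k\ge1$. Even powers of $G_t$ are squares, so the binomial expansion has the form
\[
(f_t^2+G_t)^{2k}=f_t^{4k}+\tau'+\tau''G_t
\]
with sums of squares $\tau',\tau''$. It follows that $-f_t^{4k}\in M$. Also $f_t^{4k}\in M$, since it is a square. So $f_t\in\sqrt J$, and $I_{t+1}\subseteq\sqrt J$.

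For $t=r$ we get $1\in J$, and hence $-1\in M$. Thus, for suitable sums of squares, $\tau+\sum_{t<r}\tau_tU_{\sigma^{(t)}}(\vy)$ is a skeleton. It consists of at most $n+1$ instances of $U$, combined linearly. Its size is $O(n^4(m+1)^{b+1})$ and its degree is at most $(b+1)^q$.
\end{proof}

\subsection{Consequences}

\begin{corollary}[the trade-off is nearly tight]
Consider infeasible systems with $m\ge3$ inequalities and at most $3m^2$ variables. For every $b\in[m]$, each of them has a skeleton of size $m^{O(b)}$ and degree $2^{O((m/b)\log m)}$. For some such system, every skeleton of size $s$ and degree at most $D$, where $D\ge2$, has $\log s\cdot\log D=\Omega(m)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:upper}, and apply Theorem~\ref{thm:lower} to $\MVP_{m-1}$.
\end{proof}

\begin{corollary}\label{cor:barrier}
Real CPS becomes polynomially bounded if every sum of squares in $\R[\vx]$ may be used as a leaf at unit cost. Every infeasible system then has a refutation of size $O(n^4m^2+|\cF|)$.
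\end{corollary}

\begin{proof}
Take the skeleton of Theorem~\ref{thm:upper} with $b=1$, and write $\Gamma(\vh)+1=\sum_ip_if_i$. By \eqref{eq:mult}, adding each term $-p_if_i$ costs $O(1)$ nodes.
\end{proof}

\end{document}
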